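\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\MAR}{\mathrm{MAR}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

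\title{Support Recovery with Orthogonal Matching Pursuit:\\ No Matrix Breaks the Quadratic Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal matching pursuit (OMP) finds the support of every $K$-sparse signal of length $n$ in $K$ iterations from about $K^2\log n$ suitable measurements. Quadratic growth is built into the usual sufficient conditions, but these conditions are not necessary, and a specially designed matrix might have done much better. We prove that none does. For every real or complex matrix, with no assumption on normalization, coherence or restricted isometry, exact recovery of all $K$-sparse signals in $K$ iterations requires $m\ge c\min\{n,K^2\log n/\log K\}$ measurements, even without noise. The optimal number of measurements is therefore of order $\min\{n,K^2\}$ whenever $n$ is polynomial in $K$. The same lower bound holds for uniform sign recovery by the Lasso. We then determine, up to a logarithm, what is saved by tolerating errors. Every restricted isometry matrix with $n\ge2m$ has a noise-free signal on which OMP makes at least $\lfloor c'K^2/m\rfloor$ false selections, where $c'$ depends only on the isometry constant. Conversely, a Gaussian matrix gives an error rate $O(K\log n/m+1/(\SNR\cdot\MAR))$ simultaneously for all signals and all noise vectors.
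\end{abstract}

\section{Introduction}

A basic task in compressed sensing is to locate the nonzero entries of a $K$-sparse signal $\bx$ of length $n$ from $m<n$ measurements
\begin{equation}
\by=\bPhi\bx+\bv,
\end{equation}
where $\bPhi$ is the measurement matrix and $\bv$ is noise. Orthogonal matching pursuit (OMP)~\cite{pati} is the standard greedy method for this task. At each iteration it selects the column most correlated with the residual and then refits by least squares; see Table~\ref{tab:omp}. Its output after $K$ iterations is the true support precisely when it has never selected a wrong column. In this paper we ask how many measurements are needed for this to happen for all $K$-sparse signals, and how the answer changes when some wrong selections are tolerated.

\begin{table}[h]
\centering
\caption{The OMP Algorithm}\label{tab:omp}
\begin{tabular}{ll}
\hline
\textbf{Input} & $\bPhi$, $\by$ and $K$. Set $\cT^0=\emptyset$ and $\br^0=\by$.\\
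\textbf{For} $k=1,\dots,K$ & Choose $t^k\notin\cT^{k-1}$ maximizing $|\ip{\phi_{t^k}}{\br^{k-1}}|$, and set $\cT^k=\cT^{k-1}\cup\{t^k\}$.\\
& Let $\bx^k$ minimize $\|\by-\bPhi\bu\|_2$ over $\bu$ supported in $\cT^k$, and set $\br^k=\by-\bPhi\bx^k$.\\
\textbf{Output} & $\cT^K$ and $\bx^K$.\\
\hline
\end{tabular}
\end{table}

Probabilistic analyses give a favorable answer for one signal at a time. A fixed signal is recovered with high probability from $O(K\log n)$ Gaussian measurements~\cite{troppgilbert,fletcher}. This guarantee cannot be made uniform over signals. Donoho~\cite{donoho} exhibited failures of greedy selection for random matrices. Rauhut~\cite{rauhut} proved that, with fewer than $cK^{3/2}$ random Fourier samples, there is with high probability a signal for which the first selection is wrong.

Deterministic analyses give uniform guarantees. It suffices that $\bPhi$ have unit columns and coherence below $1/(2K-1)$~\cite{tropp}. It also suffices that $\bPhi$ satisfy the restricted isometry property (RIP)~\cite{candestao} with a small constant. Here the isometry constant $\delta_s$ is the least $\delta$ such that
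\begin{equation}
(1-\delta)\|\bz\|_2^2\le\|\bPhi\bz\|_2^2\le(1+\delta)\|\bz\|_2^2\qquad\text{whenever }\|\bz\|_0\le s .
\end{equation}
A line of work begun by Davenport and Wakin~\cite{davenport} led to the sharp condition $\delta_{K+1}<1/\sqrt{K+1}$~\cite{mo}. Wang~\cite{wang} treated noisy measurements and found that the signal-to-noise ratio (SNR) must in addition grow linearly with $K$; see also~\cite{wen}. All of these conditions force $m$ to be at least of order $\min\{n,K^2\}$~\cite{foucart}. By contrast, $O(K\log(n/K))$ measurements suffice if OMP may run for a constant multiple of $K$ iterations~\cite{zhang,wangshim}.

It is natural to expect, as in~\cite{wangshim}, that $K$ iterations really do require quadratically many measurements. This does not follow from the results above. Sharpness of the RIP condition means that \emph{some} matrix violating it is bad, and the failure theorems concern particular random ensembles. The recent quadratic lower bound of Chen, Li, Tian and Zhu~\cite{chen} for variable selection applies to all decoders, but it too concerns random matrices, and it relies on adversarial noise. The condition that characterizes success of OMP is Tropp's exact recovery condition (ERC)~\cite{tropp}, which implies neither incoherence nor the RIP. To our knowledge, no lower bound for arbitrary matrices was known beyond the order $K\log(n/K)$ that is already needed by $\ell_1$ minimization~\cite{foucart}.

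For approximate recovery, Wang~\cite{wang} bounded the fraction of wrong selections by $C\kappa^2\delta_{2K}^{1/2}$ when $\SNR\ge\kappa^2\delta_{2K}^{-3/2}$, where $\kappa$ is the ratio of the largest to the smallest nonzero magnitude in $\bx$. For Gaussian matrices this bound decays like $m^{-1/4}$, which leaves open the true dependence on $m$.

Our contributions are the following.
\begin{enumerate}[i)]
\item For \emph{every} matrix, exact recovery of all $K$-sparse signals in $K$ iterations requires
\begin{equation}
m\ge c\min\Big\{n,\ \frac{K^2\log n}{\log K}\Big\}.
\end{equation}
Known constructions match this up to a constant factor when $n$ is polynomial in $K$, and up to a factor $O(\log K)$ for all $n$.

\item For every matrix with $n\ge2m$ and $\delta_K$ bounded away from one, some noise-free signal causes at least $\lfloor c'K^2/m\rfloor$ wrong selections. For a Gaussian matrix, the fraction of wrong selections is uniformly at most
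\begin{equation}
C\,\frac{K\log n}{m}+\frac{144}{\SNR\cdot\MAR},
\end{equation}
where MAR is the minimum-to-average ratio defined below. Thus, among RIP matrices, a guarantee of at most $F$ errors costs $K^2/(F+1)$ measurements up to a factor $O(\log n)$, as long as this number is below $n$.
\end{enumerate}

Section~\ref{sec:prelim} collects notation and lemmas. Section~\ref{sec:exact} treats exact recovery and Section~\ref{sec:approx} treats approximate recovery. Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
The columns of $\bPhi$ are $\phi_1,\dots,\phi_n$. For an index set $\cS$, we write $\bPhi_\cS$ and $\bx_\cS$ for the corresponding submatrix and subvector, $\bP_\cS$ for the orthogonal projection onto $\spn(\bPhi_\cS)$, and $\bP_\cS^\perp=\mathbf I-\bP_\cS$. A prime denotes the conjugate transpose, $\ip{\bu}{\bw}=\bu'\bw$, and $\be_i$ is a standard basis vector. Logarithms are natural. Scalars may be real or complex in Section~\ref{sec:exact}, and are real in Section~\ref{sec:approx}.

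We call $\bx$ \emph{$K$-sparse} if its support $\cT$ has exactly $K$ elements. Put $x_{\min}=\min_{i\in\cT}|x_i|$ and $\Gamma^k=\cT\setminus\cT^k$, and note that $\br^k=\bP^\perp_{\cT^k}\by$. As in~\cite{fletcher,wang},
\[
\SNR=\frac{\|\bPhi\bx\|_2^2}{\|\bv\|_2^2},\qquad
\MAR=\frac{Kx_{\min}^2}{\|\bx\|_2^2},\qquad
\rho_{\mathrm{error}}=\frac{|\cT^K\setminus\cT|}{K}=\frac{|\Gamma^K|}{K}.
\]
A selected index outside $\cT$ is a \emph{false alarm}. All results hold however OMP resolves ties.

\subsection{Lemmas}
The first four lemmas are known.

\begin{lemma}[Consequences of the RIP~\cite{foucart,caiwang}]\label{lem:rip}
Suppose that $a\|\bz\|_2^2\le\|\bPhi\bz\|_2^2\le b\|\bz\|_2^2$ whenever $\|\bz\|_0\le s$, where $a>0$. If $\cS,\cU$ are disjoint and $|\cS|+|\cU|\le s$, then for all $\bu$ and $\bz$,
\[
a\|\bP_\cS\bu\|_2^2\le\|\bPhi_\cS'\bu\|_2^2\le b\|\bu\|_2^2,\qquad
\|\bPhi_\cS'\bP_\cU^\perp\bPhi_\cS\bz\|_2\ge a\|\bz\|_2 .
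\]
\end{lemma}

\begin{lemma}[\cite{baraniuk}]\label{lem:gauss}
There is an absolute constant $C_0$ such that, if $n\ge3K$, $m\ge C_0K\log n$ and $\bPhi$ has independent $\mathcal N(0,1/m)$ entries, then $\delta_{3K}\le1/2$ with probability at least $1-n^{-K}$.
\end{lemma}

\begin{lemma}[\cite{tropp,devore}]\label{lem:coh}
If $\bPhi$ has unit columns and coherence $\max_{i\ne j}|\ip{\phi_i}{\phi_j}|<1/(2K-1)$, then OMP recovers every $K$-sparse $\bx$ from $\bPhi\bx$ in $K$ iterations. For each prime $p$ and integer $1\le r<p$, there is a real $p^2\times p^{r+1}$ matrix with unit columns and coherence at most $r/p$.
\end{lemma}

\begin{lemma}[Restricted invertibility~\cite{bourgain}, in the form of~\cite{spielman}]\label{lem:ri}
Let $\mathbf Q\ne\mathbf 0$ be a real $N\times N$ matrix and let $0<\epsilon<1$. There is a set $\cJ$ of at least $\lfloor\epsilon^2\|\mathbf Q\|_F^2/\|\mathbf Q\|_{2\to2}^2\rfloor$ indices such that $\|\mathbf Q_\cJ\bz\|_2^2\ge(1-\epsilon)^2N^{-1}\|\mathbf Q\|_F^2\|\bz\|_2^2$ for all $\bz$.
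\end{lemma}

The last lemma is a one-sided variant of Alon's rank bound~\cite{alon}. Its proof, in Appendix~\ref{app:rank}, combines Alon's use of powers with the determinant argument familiar from bounds on the eluder dimension~\cite{russo}.

\begin{lemma}\label{lem:rank}
Let $L>0$, and let $\psi_j,\xi_j\in\mathbb C^m$, $1\le j\le n$, satisfy
\begin{equation}\label{eq:tri}
\|\psi_j\|_2=1,\qquad\|\xi_j\|_2\le4,\qquad\ip{\xi_j}{\psi_j}=1,\qquad|\ip{\xi_j}{\psi_i}|\le1/L\quad(i<j).
\end{equation}
Then, for every integer $\ell\ge1$,
\[
\binom{m+\ell-1}{\ell}\ge\frac{\min\{n,L^{2\ell}\}}{14\ell}.
\]
\end{lemma}

\section{Exact Support Recovery via OMP with an Arbitrary Matrix}\label{sec:exact}

\subsection{Main Results}
Let $K<n$. If two columns of $\bPhi$ are linearly dependent, then two different $K$-sparse signals have the same measurements, and no algorithm recovers both. This is the only case that the following theorem sets aside.

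\begin{theorem}[Necessary Condition]\label{thm:main}
Let $3\le K<n$, and let $\bPhi$ be a real or complex $m\times n$ matrix in which any two columns are linearly independent. If
\begin{equation}\label{eq:few}
m<10^{-6}\min\Big\{n,\ \frac{K^2\log n}{\log K}\Big\},
\end{equation}
then there is a $K$-sparse signal $\bx$, over the same field, whose support $\cT$ satisfies
\begin{equation}\label{eq:fail}
\max_{j\notin\cT}|\ip{\phi_j}{\bPhi\bx}|>\max_{i\in\cT}|\ip{\phi_i}{\bPhi\bx}|.
\end{equation}
In particular, the first selection of OMP is a false alarm when the noise is zero or sufficiently small.
\end{theorem}

Let $m^*(n,K)$ be the least $m$ for which some $m\times n$ matrix allows OMP to recover every $K$-sparse signal from noise-free measurements in $K$ iterations.

\begin{corollary}\label{cor:sharp}
For $3\le K<n$,
\[
10^{-6}\min\Big\{n,\ \frac{K^2\log n}{\log K}\Big\}\le m^*(n,K)\le\min\Big\{n,\ 16K^2\Big\lceil\frac{\log n}{\log K}\Big\rceil^2\Big\}.
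\]
Hence $m^*(n,K)=\Theta(\min\{n,K^2\})$ for $n\le K^A$, with constants depending only on $A$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:main}, and the identity matrix gives $m^*\le n$. Let $r=\lceil\log n/\log K\rceil$ and choose a prime $2Kr<p\le4Kr$. Then $p^{r+1}\ge n$ and $r/p<1/(2K)$, so Lemma~\ref{lem:coh} gives $m^*\le p^2$.
\end{proof}

\begin{remark}\
\begin{enumerate}[i)]
\item Theorem~\ref{thm:main} cannot be obtained by showing that success of OMP forces incoherence or the RIP. Take unit columns with $\ip{\phi_i}{\phi_j}=\theta^{|i-j|}$, where $0<\theta<1$, and put $g_i=\ip{\phi_i}{\bPhi\bx}$. At an index $i\notin\cT$ we have $g_i=\frac{\theta}{1+\theta^2}(g_{i-1}+g_{i+1})$, or $g_1=\theta g_2$ and $g_n=\theta g_{n-1}$ at the two ends. So $|g_i|$ is maximal only on $\cT$, and OMP succeeds for every $K$, although all columns are nearly parallel when $\theta$ is close to one. This matrix has full rank. The difficulty is to exclude similar examples of low rank.

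\item For Fourier measurements and $n\ge K^2$, the theorem raises the exponent $3/2$ of~\cite{rauhut} to $2$, and it does so for every sampling set. It also covers linear preconditioning, which replaces $\bPhi$ by another matrix of rank at most $m$. Applied to the normalized columns, it covers normalized OMP and orthogonal least squares, since only the first selection matters.

\item Under the hypotheses of the theorem, Tropp's ERC fails on some support of size $K$. For real $\bPhi$ the irrepresentable condition of the Lasso~\cite{zhaoyu} fails as well, and the Lasso cannot recover all sign patterns. Indeed, suppose that for each $K$-sparse $\bx$ there are $\lambda>0$ and a minimizer of $\frac12\|\bPhi\bx-\bPhi\bz\|_2^2+\lambda\|\bz\|_1$ with the same signs as $\bx$. The optimality conditions give, for each $\cT$ and each $\sigma\in\{\pm1\}^K$, a vector $\bu\in\spn(\bPhi_\cT)$ with $\bPhi_\cT'\bu=\sigma$ and $\|\bPhi'\bu\|_\infty\le1$. The map $\bPhi_\cT'$ is injective on $\spn(\bPhi_\cT)$. Taking convex combinations, we get $\|\bPhi'\bu\|_\infty=\|\bPhi_\cT'\bu\|_\infty$ on this span, which contradicts \eqref{eq:fail}.

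\item The bound $m^*=O(K^2\log n)$ also holds, for instance by Theorem~\ref{thm:gauss}. So Theorem~\ref{thm:main} is always within a factor $O(\log K)$ of the truth. By Lemma~\ref{lem:coh}, a lower bound of higher order would improve the bound of~\cite{alon} for nearly orthogonal vectors.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
Assume that no $K$-sparse signal satisfies \eqref{eq:fail}. We show that \eqref{eq:few} is false. The idea is to sort the columns by length and to replace each one by its normalized difference from the nearest earlier column. However ill-conditioned $\bPhi$ is, these differences satisfy \eqref{eq:tri} with $L$ of order $K$.

\medskip\noindent\textbf{Step 1: Projections have small coefficients.}
First, no nonzero signal with fewer than $K$ nonzero entries satisfies \eqref{eq:fail} either. Suppose that $\bx$ does. Put $\bg=\bPhi'\bPhi\bx$, let $j\notin\cT$ maximize $|g_j|$, and take $i\notin\cT\cup\{j\}$. If $|g_i|<|g_j|$, then $\bx+\epsilon\be_i$ satisfies \eqref{eq:fail} for small $\epsilon>0$. If $|g_i|=|g_j|$, name the two indices so that $\|\phi_i\|_2\ge\|\phi_j\|_2$, and pass to $\bx-\epsilon(g_i/|g_i|)\be_i$. This lowers $|g_i|$ by $\epsilon\|\phi_i\|_2^2$, and it lowers $|g_j|$ by at most $\epsilon|\ip{\phi_i}{\phi_j}|<\epsilon\|\phi_i\|_2^2$. So \eqref{eq:fail} again holds for small $\epsilon$. In both cases the support has grown by one, and repeating the argument contradicts our assumption.

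It follows that $|\ip{\phi_j}{\bu}|\le\max_{i\in\cS}|\ip{\phi_i}{\bu}|$ for all $j$, all $\cS$ with $1\le|\cS|\le K$, and all $\bu\in\spn(\bPhi_\cS)$. For such $\bu$ we have $\ip{\phi_j}{\bu}=\ip{\bP_\cS\phi_j}{\bu}$. Hence no functional on $\spn(\bPhi_\cS)$ strictly separates $\bP_\cS\phi_j$ from $\{\bPhi_\cS\beta:\|\beta\|_1\le1\}$. We conclude that, whenever $|\cS|\le K$,
\begin{equation}\label{eq:erc}
\bP_\cS\phi_j=\sum_{i\in\cS}\beta_i\phi_i\quad\text{for some $\beta$ with}\quad\sum_{i\in\cS}|\beta_i|\le1 .
\end{equation}
This is the non-strict form of the ERC~\cite{tropp}.

\medskip\noindent\textbf{Step 2: Passing to differences.}
Order the columns so that $\|\phi_1\|_2\le\dots\le\|\phi_n\|_2$, and adjoin $\phi_0=\mathbf 0$. For $0\le i,j\le n$ define
\begin{equation}\label{eq:dist}
d(i,j)=\min_{|\theta|=1}\|\phi_j-\theta\phi_i\|_2=\big(\|\phi_i\|_2^2+\|\phi_j\|_2^2-2|\ip{\phi_i}{\phi_j}|\big)^{1/2}.
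\end{equation}
The first expression shows that $d$ obeys the triangle inequality. By the hypothesis on $\bPhi$, it is positive for $i\ne j$. For $j\ge1$, choose $\nu(j)\in\{0,\dots,j-1\}$ minimizing $d(\cdot,j)$, and put
\[
s_j=d(\nu(j),j),\qquad\psi_j=\frac{\phi_j-\theta_j\phi_{\nu(j)}}{s_j},
\]
where $\theta_j$ attains the minimum in \eqref{eq:dist}. Each $\psi_j$ is a unit vector.

\begin{proposition}\label{prop:extreme}
Let $\cS\subseteq\{0,\dots,j-1\}$ contain $0$ and $\nu(j)$ and have at most $K$ nonzero elements. Then $\|\bP_\cS^\perp\psi_j\|_2^2\ge1/2$, and $\bP_\cS\phi_j=\sum_{i\in\cS}\beta_i\phi_i$ with
\begin{equation}\label{eq:transport}
\sum_{i\in\cS}|\beta_i|\,d(i,\nu(j))\le\tfrac52s_j .
\end{equation}
\end{proposition}

\begin{proof}
Take $\beta$ from \eqref{eq:erc} for $\cS\setminus\{0\}$, and choose $\beta_0$ so that $\sum_{i\in\cS}|\beta_i|=1$. Since $\nu(j)\in\cS$, we have $\bP_\cS^\perp\phi_j=s_j\bP_\cS^\perp\psi_j$. Therefore
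\begin{align*}
s_j^2\ge s_j^2\|\bP_\cS^\perp\psi_j\|_2^2&=\|\phi_j\|_2^2-\ip{\phi_j}{\bP_\cS\phi_j}\\
&\overset{(a)}{\ge}\sum_{i\in\cS}|\beta_i|\big(\|\phi_j\|_2^2-|\ip{\phi_j}{\phi_i}|\big)\\
&\overset{(b)}{\ge}\frac12\sum_{i\in\cS}|\beta_i|\,d(i,j)^2\ \overset{(c)}{\ge}\ \frac{s_j^2}{2},
\end{align*}
where (a) uses $\sum|\beta_i|=1$, (b) uses $\|\phi_i\|_2\le\|\phi_j\|_2$ and \eqref{eq:dist}, and (c) uses the minimality of $s_j$. This proves the first claim. It also shows that $\sum|\beta_i|d(i,j)^2\le2s_j^2$, so $\sum|\beta_i|d(i,j)\le\sqrt2s_j$ by the Cauchy--Schwarz inequality. Now \eqref{eq:transport} follows from $d(i,\nu(j))\le d(i,j)+s_j$.
\end{proof}

For $1\le i<j$, apply the proposition with $\cS=\{0,\nu(j),i,\nu(i)\}$, which is allowed because $K\ge3$. Since $\bP^\perp_\cS\psi_i=\mathbf 0$, we obtain
\begin{equation}\label{eq:sep}
\|\psi_j-\psi_i\|_2\ge1/\sqrt2 .
\end{equation}

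\medskip\noindent\textbf{Step 3: Gaining a factor $K$.}
The next proposition is the center of the proof. We sample differences according to their $\ell_1$ weights, as in Maurey's empirical method~\cite{pisier}, and then leave out one sample at a time. The samples have to share the single budget \eqref{eq:transport}.

\begin{proposition}\label{prop:dual}
There are vectors $\xi_1,\dots,\xi_n$ for which \eqref{eq:tri} holds with $L=K/40$.
\end{proposition}

\begin{proof}
Take $\xi_1=\psi_1$, and fix $j\ge2$. We claim that
\begin{equation}\label{eq:far}
\Big\|\psi_j-\sum_{i=1}^{j-1}a_i\psi_i\Big\|_2\ge\frac14\qquad\text{whenever }\|a\|_1\le L .
\end{equation}
We may assume $a\ne0$. Let $q=\lfloor(K-1)/2\rfloor$, so that $q\ge K/4$. Draw $i_1,\dots,i_q$ independently from $\{1,\dots,j-1\}$ with probabilities $\mu_i=|a_i|/\|a\|_1$. Put
\[
\cU=\{0,\nu(j)\}\cup\bigcup_{h=1}^q\{i_h,\nu(i_h)\},\qquad
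\cU_l=\{0,\nu(j)\}\cup\bigcup_{h\ne l}\{i_h,\nu(i_h)\}\quad(1\le l\le q).
\]
These sets have at most $2q+1\le K$ nonzero elements, so Proposition~\ref{prop:extreme} applies to each of them. Let $\beta$ be the coefficient vector it provides for $\cU$. Then
\begin{align*}
s_j|\ip{\psi_{i_l}}{\bP_{\cU_l}^\perp\psi_j}|=|\ip{\bP_{\cU_l}^\perp\psi_{i_l}}{\phi_j}|
&\overset{(a)}{=}|\ip{\psi_{i_l}}{\bP_{\cU_l}^\perp\bP_\cU\phi_j}|\\
&\le\sum_{i\in\cU}|\beta_i|\,\|\bP_{\cU_l}^\perp\phi_i\|_2
\overset{(b)}{\le}\sum_{i\in\cU\setminus\cU_l}|\beta_i|\,d(i,\nu(j)),
\end{align*}
where (a) holds because $\bP_{\cU_l}^\perp\psi_{i_l}\in\spn(\bPhi_\cU)$, and (b) holds because $\bP_{\cU_l}^\perp$ annihilates every column indexed by $\cU_l$, including $\phi_{\nu(j)}$.

An element of $\cU\setminus\cU_l$ lies in the $l$th sampled pair and in no other. So the sets $\cU\setminus\cU_l$ are pairwise disjoint, and \eqref{eq:transport} gives
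\[
\sum_{l=1}^q|\ip{\psi_{i_l}}{\bP_{\cU_l}^\perp\psi_j}|\le\frac52
\]
for every outcome. The $q$ terms have the same expectation, and $i_1$ is independent of $\cU_1$. Hence, for some outcome of $\cU_1$, the vector $\bu=\bP_{\cU_1}^\perp\psi_j$ satisfies
\[
\sum_{i<j}\mu_i|\ip{\psi_i}{\bu}|\le\frac{5}{2q}\le\frac{10}{K}.
\]
Moreover $\|\bu\|_2\le1$, and $\ip{\bu}{\psi_j}=\|\bu\|_2^2\ge1/2$ by Proposition~\ref{prop:extreme}. Taking the inner product with $\bu$ shows that the norm in \eqref{eq:far} is at least $1/2-10\|a\|_1/K\ge1/4$. This proves the claim.

By \eqref{eq:far}, the point $\psi_j$ is at distance at least $1/4$ from the compact convex set $\{\sum_{i<j}a_i\psi_i:\|a\|_1\le L\}$. Let $\bw$ be the unit vector pointing from the nearest point of this set to $\psi_j$. Then
\[
\operatorname{Re}\ip{\bw}{\psi_j}\ge\frac14+L\max_{i<j}|\ip{\bw}{\psi_i}|.
\]
The multiple $\xi_j$ of $\bw$ with $\ip{\xi_j}{\psi_j}=1$ has the required properties.
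\end{proof}

\medskip\noindent\textbf{Step 4: Counting dimensions.}
There are three cases.
\begin{itemize}
\item Suppose $K<360$. By \eqref{eq:sep} and a comparison of volumes in real dimension at most $2m$, we have $n\le(1+2\sqrt2)^{2m}\le e^{3m}$. Hence $m\ge(\log n)/3\ge10^{-6}K^2\log n/\log K$.

\item Suppose $K\ge360$ and $n<K^2$. Proposition~\ref{prop:dual} and Lemma~\ref{lem:rank} with $\ell=1$ give $m\ge\frac1{14}\min\{n,K^2/1600\}\ge n/22400$.

\item Suppose $K\ge360$ and $n\ge K^2$. Let $\ell=\lfloor\log n/(2\log K)\rfloor$. Then $\ell\ge\max\{1,\log n/(4\log K)\}$ and $L^{2\ell}\le n$. Lemma~\ref{lem:rank} gives
\[
\Big(\frac{e(m+\ell)}{\ell}\Big)^\ell\ge\binom{m+\ell-1}{\ell}\ge\frac{L^{2\ell}}{14\ell}\ge\Big(\frac{L^2}{14}\Big)^\ell ,
\]
so $m+\ell\ge\ell L^2/40$. Since $L^2\ge81$,
\[
m\ge\frac{\ell L^2}{80}\ge\frac{K^2\log n}{512000\log K}.
\]
\end{itemize}
In each case \eqref{eq:few} is false, which proves Theorem~\ref{thm:main}.\hfill$\square$

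\section{Approximate Support Recovery via OMP}\label{sec:approx}

Theorem~\ref{thm:main} shows that errors are unavoidable when $m$ is much smaller than $\min\{n,K^2\}$. We now count them. The lower bound below applies to every matrix with the RIP, and the isometry constant need not be small.

\begin{theorem}[Necessary Condition]\label{thm:lower}
Let $n\ge2m$, let $\bPhi\in\mathbb R^{m\times n}$ have $\delta_K<1$, and put $\alpha=(1-\delta_K)/(1+\delta_K)$. There is a $K$-sparse signal $\bx$ for which OMP, applied to $\by=\bPhi\bx$, has
\[
|\cT^K\setminus\cT|\ge\Big\lfloor10^{-7}\alpha^4\,\frac{K^2}{m}\Big\rfloor .
\]
\end{theorem}

\begin{theorem}[Sufficient Condition]\label{thm:gauss}
There is an absolute constant $C$ with the following property. Let $n\ge3K$ and $m\ge CK\log n$, and let $\bPhi$ have independent $\mathcal N(0,1/m)$ entries. With probability at least $1-2n^{-K}$, simultaneously for all $K$-sparse $\bx$ and all $\bv\in\mathbb R^m$,
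\begin{equation}\label{eq:rate}
\rho_{\mathrm{error}}\le C\,\frac{K\log n}{m}+\frac{144}{\SNR\cdot\MAR}.
\end{equation}
On the same event, if $\bv=\mathbf 0$ and OMP is allowed to continue, it returns $\bx$ after at most $K+CK^2(\log n)/m$ iterations.
\end{theorem}

The two theorems immediately give the trade-off between measurements and errors.

\begin{corollary}
Let $n\ge3K$, and let $0\le F<K$ be an integer. Consider either of the following guarantees for all noise-free $K$-sparse signals: at most $F$ false alarms in $K$ iterations, or exact reconstruction in $K+F$ iterations. A matrix with $\delta_K<1$ can provide it only if
\[
m\ge\min\Big\{\frac n2,\ 10^{-7}\alpha^4\frac{K^2}{F+1}\Big\}.
\]
A Gaussian matrix provides both, with probability at least $1-2n^{-K}$, if $m>CK^2(\log n)/(F+1)$.
\end{corollary}

\begin{remark}\
\begin{enumerate}[i)]
\item Inserting the Gaussian estimate $\delta_{2K}=O(\sqrt{K\log n/m})$ in the bound of~\cite{wang} gives an error rate $O(\kappa^2(K\log n/m)^{1/4})$. In \eqref{eq:rate} the factor $\kappa$ is absent and the exponent is $1$, which Theorem~\ref{thm:lower} shows to be the correct one. Lu and Wang~\cite{luwang} state a bound consisting of a noise term alone. Theorem~\ref{thm:lower} shows that a term persisting at infinite SNR cannot be omitted.

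\item When the right side of \eqref{eq:rate} is below $1/K$, recovery is exact. So \eqref{eq:rate} also contains the linear scaling of $\SNR\cdot\MAR$ with $K$ found in~\cite{wang}.

\item No decoder improves the order of the noise term when $\MAR=1$. Suppose $\delta_{2K}\le1/2$, and take two $K$-sparse zero-one signals whose supports share $K-F$ indices, $F\ge1$. The midpoint of their measurements is an observation of either signal with $\SNR\ge2K/(3F)$. Any set of $K$ indices misses at least $F/2$ elements of one of the two supports.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem~\ref{thm:lower}}
We may assume $10^{-7}\alpha^4K^2/m\ge1$. The RIP implies $K\le m$, and hence $K\ge10^7$. Multiplying $\bPhi$ by a scalar does not affect OMP, so we may also assume
\begin{equation}\label{eq:scaled}
\alpha\|\bz\|_2^2\le\|\bPhi\bz\|_2^2\le\|\bz\|_2^2\qquad\text{whenever }\|\bz\|_0\le K .
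\end{equation}
Put
\begin{equation}\label{eq:param}
b=\sqrt{32/\alpha},\qquad M=\Big\lfloor\frac{\alpha^3K^2}{115200\,m}\Big\rfloor ,
\end{equation}
so that $1\le M\le K/4$. We first construct a signal that is strongly correlated with $M$ wrong columns and weakly correlated with all the others.

\begin{proposition}\label{prop:signal}
There are a set $\cJ$ of $M$ indices and a $K$-sparse signal $\bx$ with $\bx_\cJ=\mathbf 0$ such that $\by=\bPhi\bx$ satisfies
\begin{equation}\label{eq:profile}
b\le\ip{\phi_j}{\by}\le2b\quad(j\in\cJ),\qquad|\ip{\phi_i}{\by}|\le2\quad(i\notin\cJ).
\end{equation}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:signal}.
\end{proof}

Run OMP on this $\by$, and let $E_k=\|\bP_{\cT^k}\by\|_2^2$, which is nondecreasing in $k$. If $E_k<b^2M/4$, then Lemma~\ref{lem:rip} gives
\[
\|\bPhi_\cJ'\br^k\|_2\ge\|\bPhi_\cJ'\by\|_2-\sqrt{E_k}>b\sqrt M/2 .
\]
So some column has correlation greater than $b/2$ with $\br^k$, and hence so does the column selected next. As columns have norm at most one,
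\[
E_{k+1}-E_k=\frac{\ip{\phi_{t^{k+1}}}{\br^k}^2}{\|\bP_{\cT^k}^\perp\phi_{t^{k+1}}\|_2^2}\ge\frac{b^2}{4}.
\]
It follows that $E_M\ge b^2M/4$. Therefore
\[
\frac{\alpha b^2M}{4}\le\alpha E_M\overset{(a)}{\le}\|\bPhi_{\cT^M}'\by\|_2^2\overset{(b)}{\le}4b^2|\cT^M\cap\cJ|+4M,
\]
where (a) is Lemma~\ref{lem:rip} and (b) is \eqref{eq:profile}. By \eqref{eq:param},
\[
|\cT^M\cap\cJ|\ge\frac{\alpha M}{32}\ge\frac{\alpha^4K^2}{64\cdot115200\,m}\ge10^{-7}\alpha^4\frac{K^2}{m}.
\]
All these indices are false alarms, and $M\le K$. This proves the theorem.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:gauss}}
We attribute each false alarm either to the signal or to the noise. Given a $K$-sparse $\bx$ and any sequence $t^1,\dots,t^{2K}$ of distinct indices, define $\cT^k$ and $\Gamma^k$ as for OMP. Call $k\in\{0,\dots,2K-1\}$ \emph{bad} if $t^{k+1}\notin\cT$, $\Gamma^k\ne\emptyset$ and
\begin{equation}\label{eq:bad}
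|\ip{\phi_{t^{k+1}}}{\bP_{\cT^k}^\perp\bPhi\bx}|\ge\frac{\|\bx_{\Gamma^k}\|_2}{8\sqrt K}.
\end{equation}
Let $C=\max\{C_0,7800\}$.

\begin{proposition}\label{prop:bad}
With probability at least $1-2n^{-K}$, we have $\delta_{3K}\le1/2$, and for every $K$-sparse $\bx$ and every sequence there are at most $CK^2(\log n)/m$ bad values of $k$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:bad}.
\end{proof}

Work on this event. Use the sequence chosen by OMP, extended arbitrarily to length $2K$. Since $\|\bPhi\bx\|_2^2\le\frac32\|\bx\|_2^2$,
\begin{equation}\label{eq:snr}
\frac{\|\bv\|_2^2}{x_{\min}^2}\le\frac{3K}{2\,\SNR\cdot\MAR}.
\end{equation}
If $\|\bx_{\Gamma^K}\|_2\le5\|\bv\|_2$, then $|\Gamma^K|\le25\|\bv\|_2^2/x_{\min}^2$, and \eqref{eq:rate} follows.

Otherwise $\|\bx_{\Gamma^k}\|_2>5\|\bv\|_2$ for all $k\le K$. The selection rule and Lemma~\ref{lem:rip} then give, for $k<K$,
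\begin{equation}\label{eq:greedy}
|\ip{\phi_{t^{k+1}}}{\br^k}|\ge\frac{\|\bPhi_{\Gamma^k}'\br^k\|_2}{\sqrt{|\Gamma^k|}}
\ge\frac{\frac12\|\bx_{\Gamma^k}\|_2-\sqrt{3/2}\,\|\bv\|_2}{\sqrt{|\Gamma^k|}}
\ge\frac{\|\bx_{\Gamma^k}\|_2}{4\sqrt{|\Gamma^k|}} .
\end{equation}
Suppose that $t^{k+1}$ is a false alarm and $k$ is not bad. Since $\br^k=\bP^\perp_{\cT^k}\bPhi\bx+\bP^\perp_{\cT^k}\bv$, comparing \eqref{eq:bad} with \eqref{eq:greedy} yields
\[
|\ip{\bP_{\cT^k}^\perp\phi_{t^{k+1}}}{\bv}|\ge\frac{\|\bx_{\Gamma^k}\|_2}{8\sqrt{|\Gamma^k|}}\ge\frac{x_{\min}}8 .
\]
The vectors $\bP_{\cT^k}^\perp\phi_{t^{k+1}}$ are mutually orthogonal and have squared norm at most $3/2$. By Bessel's inequality there are at most $96\|\bv\|_2^2/x_{\min}^2$ such $k$. Adding the bad values and using \eqref{eq:snr} proves \eqref{eq:rate}.

If $\bv=\mathbf 0$ and OMP continues, then \eqref{eq:greedy} holds for every $k<2K$ with $\Gamma^k\ne\emptyset$. So every false alarm at such a step is bad, and there are at most $CK^2(\log n)/m\le K$ of them. Hence $\cT\subseteq\cT^k$ for some $k\le K+CK^2(\log n)/m$, and then $\bx^k=\bx$.\hfill$\square$

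\section{Conclusion}\label{sec:concl}
The quadratic cost of uniform support recovery by OMP cannot be avoided by any choice of matrix. For $n$ polynomial in $K$, the optimal number of measurements is of order $\min\{n,K^2\}$. Among RIP matrices, tolerating $F$ false alarms reduces the quadratic term to $K^2/(F+1)$, up to a logarithm.

Two limitations remain. Theorem~\ref{thm:lower} assumes the RIP while Theorem~\ref{thm:main} does not, and we do not know whether the order $K^2/(F+1)$ is necessary for arbitrary matrices when $F\ge1$. There is also a gap of order $\log K$ for exact recovery when $n$ is superpolynomial in $K$, and a gap of order $\log n$ for approximate recovery. We have not tried to optimize the numerical constants.

\appendices

\section{Proof of Lemma~\ref{lem:rank}}\label{app:rank}
Let $D=\binom{m+\ell-1}{\ell}$ and $N=\min\{n,\lceil L^{2\ell}\rceil\}$. The tensors $\mathbf a_j=\psi_j^{\otimes\ell}$ and $\mathbf b_j=\xi_j^{\otimes\ell}$ lie in the $D$-dimensional space of symmetric tensors. On this space define
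\[
\mathbf A_j=16^{-\ell}\,\mathbf I+\sum_{i=1}^j\mathbf a_i\mathbf a_i',\qquad0\le j\le N .
\]
For $1\le j\le N$, condition \eqref{eq:tri} gives $\ip{\mathbf b_j}{\mathbf a_j}=1$ and $\mathbf b_j'\mathbf A_{j-1}\mathbf b_j\le1+(j-1)L^{-2\ell}\le2$. By the Cauchy--Schwarz inequality, $\mathbf a_j'\mathbf A_{j-1}^{-1}\mathbf a_j\ge1/2$. Hence
\[
\det\mathbf A_j=(1+\mathbf a_j'\mathbf A_{j-1}^{-1}\mathbf a_j)\det\mathbf A_{j-1}\ge\tfrac32\det\mathbf A_{j-1}.
\]
The matrix $16^\ell\mathbf A_N$ has trace $D+16^\ell N$. Applying the arithmetic--geometric mean inequality to its eigenvalues, we get
\[
(3/2)^N\le\det(16^\ell\mathbf A_N)\le(1+16^\ell N/D)^D .
\]
Thus $f(N/D)\le16^\ell$, where $f(X)=(3/2)^X/(1+X)$. The function $f$ is increasing on $[2,\infty)$, and $f(14\ell)\ge\big((3/2)^{14}/15\big)^\ell>16^\ell$. Therefore $N/D<14\ell$.\hfill$\square$

\section{Proof of Proposition~\ref{prop:signal}}\label{app:signal}
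We describe the desired correlations by linear constraints, prove that they are feasible, and show that an extreme solution is sparse.

\emph{Choice of $\cJ$.} The submatrix formed by the first $2m$ columns has a kernel of dimension at least $m$. Let $\mathbf Q$ be the orthogonal projection of $\mathbb R^{2m}$ onto an $m$-dimensional subspace of this kernel. Since $M\le m/4$, Lemma~\ref{lem:ri} with $\epsilon=1/2$ provides $\cJ\subseteq\{1,\dots,2m\}$ with $|\cJ|=M$ and $\|\mathbf Q_\cJ\bz\|_2^2\ge\|\bz\|_2^2/8$ for all $\bz$.

Let $\bg$ be any vector in the range of $\bPhi'$. Its restriction to the first $2m$ coordinates is annihilated by $\mathbf Q$. So $\mathbf Q_\cJ\bg_\cJ=-\mathbf Q_\cS\bg_\cS$, where $\cS=\{1,\dots,2m\}\setminus\cJ$, and therefore
\begin{equation}\label{eq:row}
\|\bg_\cJ\|_2\le\sqrt8\,\|\bg_\cS\|_2\le4\sqrt m\,\|\bg_{\cJ^c}\|_\infty .
\end{equation}
Here $\cJ^c=\{1,\dots,n\}\setminus\cJ$.

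\emph{Feasibility.} Let $B=3b/2$, so that $B^2=72/\alpha$. By \eqref{eq:param} and $K\le m$,
\begin{equation}\label{eq:BM}
B\sqrt M\le\frac{\alpha K}{40\sqrt m}\le\frac{\alpha\sqrt K}{40}.
\end{equation}
Consider the compact convex set
\[
\mathcal P=\big\{\bx:\ \bx_\cJ=\mathbf 0,\ \ \|\bx\|_1\le K/2,\ \ \ip{\phi_j}{\bPhi\bx}=B\ (j\in\cJ),\ \ |\ip{\phi_i}{\bPhi\bx}|\le1\ (i\notin\cJ)\big\}.
\]
Suppose that $\mathcal P$ is empty. Then the compact convex sets
\[
\{\bPhi'\bPhi\bx:\bx_\cJ=\mathbf 0,\ \|\bx\|_1\le K/2\}\quad\text{and}\quad\{\bw:w_j=B\ (j\in\cJ),\ \|\bw_{\cJ^c}\|_\infty\le1\}
\]
are disjoint. Strict separation gives $\bz\in\mathbb R^n$ such that, with $\bg=\bPhi'\bPhi\bz$ and $\eta=\|\bg_{\cJ^c}\|_\infty$,
\[
\frac K2\,\eta<B\sum_{j\in\cJ}z_j-\|\bz_{\cJ^c}\|_1 .
\]
In particular $\bz_\cJ\ne\mathbf 0$. Scaling so that $\|\bz_\cJ\|_2=1$, we obtain
\begin{equation}\label{eq:cert}
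\|\bz_{\cJ^c}\|_1<B\sqrt M,\qquad\eta<2B\sqrt M/K .
\end{equation}

We bound $\|\bPhi\bz\|_2$ from below by the block decomposition of~\cite{crt}. Let $s=\lfloor K/2\rfloor\ge K/4$. Split $\cJ^c$ into blocks $\cJ_1,\cJ_2,\dots$ of size $s$, the last possibly smaller, in decreasing order of $|z_i|$. Then $\sum_{l\ge2}\|\bz_{\cJ_l}\|_2\le\|\bz_{\cJ^c}\|_1/\sqrt s$ and $|\cJ\cup\cJ_1|\le K$. By \eqref{eq:scaled}, \eqref{eq:cert} and \eqref{eq:BM},
\[
\|\bPhi\bz\|_2\ge\sqrt\alpha-B\sqrt{M/s}\ge\sqrt\alpha/2 .
\]
On the other hand,
\[
\|\bPhi\bz\|_2^2=\ip{\bz}{\bg}\le\|\bg_\cJ\|_2+\|\bz_{\cJ^c}\|_1\,\eta
\overset{(a)}{\le}5\sqrt m\,\eta\overset{(b)}{<}\frac{10B\sqrt{Mm}}{K}\overset{(c)}{\le}\frac\alpha4,
\]
where (a) uses \eqref{eq:row} and $\|\bz_{\cJ^c}\|_1<B\sqrt M\le\sqrt m$, (b) uses \eqref{eq:cert}, and (c) uses \eqref{eq:BM}. The two estimates contradict each other, so $\mathcal P\ne\emptyset$.

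\emph{Sparsity.} Let $\bx$ be an extreme point of $\mathcal P$, and let $\mathcal I=\{i\notin\cJ:|\ip{\phi_i}{\bPhi\bx}|=1\}$. For every $\cS\subseteq\mathcal I$ with $|\cS|\le K$, Lemma~\ref{lem:rip} gives
\[
|\cS|=\|\bPhi_\cS'\bPhi\bx\|_2^2\le\|\bPhi\bx\|_2^2=\sum_{i\notin\cJ}x_i\ip{\phi_i}{\bPhi\bx}\le K/2 .
\]
Hence $|\mathcal I|\le K/2$. If $\|\bx\|_0>M+|\mathcal I|+1$, there is a nonzero $\mathbf h$, supported within the support of $\bx$, with
\[
\sum_i\operatorname{sign}(x_i)h_i=0,\qquad\ip{\phi_i}{\bPhi\mathbf h}=0\quad(i\in\cJ\cup\mathcal I).
\]
Then $\bx\pm\epsilon\mathbf h\in\mathcal P$ for small $\epsilon$, contradicting extremality. Thus $\|\bx\|_0\le K/4+K/2+1\le K$.

Finally, since $n-M\ge K$, we can add small entries outside $\cJ$ until $\bx$ has exactly $K$ nonzero entries. If they are small enough, \eqref{eq:profile} holds.\hfill$\square$

\section{Proof of Proposition~\ref{prop:bad}}\label{app:bad}
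As in~\cite{troppgilbert}, we use the independence of a wrong column from the columns that determine the residual. To cover all signals, whatever their dynamic range, we discretize all the normalized vectors $\bx_{\Gamma^k}/\|\bx_{\Gamma^k}\|_2$ at once.

Fix $\cT$ and the sequence. List $\cT$ as $a_1,\dots,a_K$ in order of appearance in the sequence, placing absent indices last in increasing order. Each nonempty $\Gamma^k$ is then $\{a_l,\dots,a_K\}$ for some $l=l(k)$. For $\bx$ with support $\cT$, let $\bw_l\in\mathbb R^n$ be obtained by keeping the entries indexed by $a_l,\dots,a_K$ and normalizing. Then
\[
\bw_K=\pm\be_{a_K},\qquad\bw_l=\cos\theta_l\,\be_{a_l}+\sin\theta_l\,\bw_{l+1}\quad(l<K)
\]
for some angles $\theta_l\in[0,\pi]$.

Round each angle down to a multiple of $\epsilon=1/(100K^{3/2})$. Define unit vectors $\widehat\bw_l$ by the same recursion with the rounded angles, starting from $\widehat\bw_K=\bw_K$. Then $\|\bw_l-\widehat\bw_l\|_2\le\epsilon+\|\bw_{l+1}-\widehat\bw_{l+1}\|_2$, so
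\begin{equation}\label{eq:net}
\|\bw_l-\widehat\bw_l\|_2\le\frac1{100\sqrt K}\qquad\text{for all }l .
\end{equation}
Since $n\ge3K$, the number of choices of $\cT$, the sequence, the sign and the rounded angles is at most $n^{3K}(400K^{3/2})^K\le n^{11K}$.

Fix one such choice. For each $k$ with $t^{k+1}\notin\cT$ and $\Gamma^k\ne\emptyset$, put
\[
\mathbf q_k=\bP_{\cT^k}^\perp\bPhi\widehat\bw_{l(k)},\qquad Z_k=\sqrt m\,\ip{\phi_{t^{k+1}}}{\mathbf q_k}/\|\mathbf q_k\|_2 .
\]
The vector $\mathbf q_k$ is almost surely nonzero because $m\ge3K$. Both $\mathbf q_k$ and the earlier variables $Z_{k'}$ are functions of the columns indexed by $\cT\cup\cT^k$, and $\phi_{t^{k+1}}$ is independent of these columns. So the $Z_k$ are independent standard normal variables. There are at most $2K$ of them, and $\mathbb E\,e^{Z_k^2/4}=\sqrt2$. Markov's inequality gives
\[
\Pr\Big\{\sum_kZ_k^2>52K\log n\Big\}\le2^Kn^{-13K}\le n^{-12K}.
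\]
By a union bound and Lemma~\ref{lem:gauss}, with probability at least $1-2n^{-K}$ we have $\delta_{3K}\le1/2$ and $\sum_kZ_k^2\le52K\log n$ for all choices.

On this event, take any $\bx$ and any sequence, and let $k$ be bad. Since $\bP_{\cT^k}^\perp\bPhi\bx=\|\bx_{\Gamma^k}\|_2\,\bP_{\cT^k}^\perp\bPhi\bw_{l(k)}$, it follows from \eqref{eq:bad}, \eqref{eq:net} and the RIP that
\[
|\ip{\phi_{t^{k+1}}}{\mathbf q_k}|\ge\frac1{8\sqrt K}-\frac32\cdot\frac1{100\sqrt K}\ge\frac1{10\sqrt K}.
\]
As $\|\mathbf q_k\|_2^2\le3/2$, this gives $Z_k^2\ge m/(150K)$. The number of bad $k$ is therefore at most $7800K^2(\log n)/m$.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{pati} Y.~C. Pati, R.~Rezaiifar, and P.~S. Krishnaprasad, ``Orthogonal matching pursuit: Recursive function approximation with applications to wavelet decomposition,'' in \emph{Proc. 27th Asilomar Conf. Signals, Systems, and Computers}, 1993, pp. 40--44.

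\bibitem{troppgilbert} J.~A. Tropp and A.~C. Gilbert, ``Signal recovery from random measurements via orthogonal matching pursuit,'' \emph{IEEE Trans. Inform. Theory}, vol. 53, no. 12, pp. 4655--4666, 2007.

\bibitem{fletcher} A.~K. Fletcher and S.~Rangan, ``Orthogonal matching pursuit: A Brownian motion analysis,'' \emph{IEEE Trans. Signal Process.}, vol. 60, no. 3, pp. 1010--1021, 2012.

\bibitem{donoho} D.~L. Donoho, ``For most large underdetermined systems of linear equations the minimal $\ell_1$-norm solution is also the sparsest solution,'' \emph{Comm. Pure Appl. Math.}, vol. 59, no. 6, pp. 797--829, 2006.

\bibitem{rauhut} H.~Rauhut, ``On the impossibility of uniform sparse reconstruction using greedy methods,'' \emph{Sampl. Theory Signal Image Process.}, vol. 7, no. 2, pp. 197--215, 2008.

\bibitem{tropp} J.~A. Tropp, ``Greed is good: Algorithmic results for sparse approximation,'' \emph{IEEE Trans. Inform. Theory}, vol. 50, no. 10, pp. 2231--2242, 2004.

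\bibitem{candestao} E.~J. Cand\`es and T.~Tao, ``Decoding by linear programming,'' \emph{IEEE Trans. Inform. Theory}, vol. 51, no. 12, pp. 4203--4215, 2005.

\bibitem{davenport} M.~A. Davenport and M.~B. Wakin, ``Analysis of orthogonal matching pursuit using the restricted isometry property,'' \emph{IEEE Trans. Inform. Theory}, vol. 56, no. 9, pp. 4395--4401, 2010.

\bibitem{mo} Q.~Mo, ``A sharp restricted isometry constant bound of orthogonal matching pursuit,'' arXiv:1501.01708, 2015.

\bibitem{wang} J.~Wang, ``Support recovery with orthogonal matching pursuit in the presence of noise: A new analysis,'' arXiv:1501.04817, 2015.

\bibitem{wen} J.~Wen, Z.~Zhou, J.~Wang, X.~Tang, and Q.~Mo, ``A sharp condition for exact support recovery with orthogonal matching pursuit,'' \emph{IEEE Trans. Signal Process.}, vol. 65, no. 6, pp. 1370--1382, 2017.

\bibitem{foucart} S.~Foucart and H.~Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.

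\bibitem{zhang} T.~Zhang, ``Sparse recovery with orthogonal matching pursuit under RIP,'' \emph{IEEE Trans. Inform. Theory}, vol. 57, no. 9, pp. 6215--6221, 2011.

\bibitem{wangshim} J.~Wang and B.~Shim, ``Exact recovery of sparse signals using orthogonal matching pursuit: How many iterations do we need?'' arXiv:1211.4293.

\bibitem{chen} Z.~Chen, J.~Li, K.~Tian, and Y.~Zhu, ``Separating oblivious and adaptive models of variable selection,'' arXiv:2602.16568, 2026.

\bibitem{caiwang} T.~T. Cai and L.~Wang, ``Orthogonal matching pursuit for sparse signal recovery with noise,'' \emph{IEEE Trans. Inform. Theory}, vol. 57, no. 7, pp. 4680--4688, 2011.

\bibitem{baraniuk} R.~Baraniuk, M.~Davenport, R.~DeVore, and M.~Wakin, ``A simple proof of the restricted isometry property for random matrices,'' \emph{Constr. Approx.}, vol. 28, no. 3, pp. 253--263, 2008.

\bibitem{devore} R.~A. DeVore, ``Deterministic constructions of compressed sensing matrices,'' \emph{J. Complexity}, vol. 23, pp. 918--925, 2007.

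\bibitem{bourgain} J.~Bourgain and L.~Tzafriri, ``Invertibility of `large' submatrices with applications to the geometry of Banach spaces and harmonic analysis,'' \emph{Israel J. Math.}, vol. 57, pp. 137--224, 1987.

\bibitem{spielman} D.~A. Spielman and N.~Srivastava, ``An elementary proof of the restricted invertibility theorem,'' \emph{Israel J. Math.}, vol. 190, pp. 83--91, 2012.

\bibitem{alon} N.~Alon, ``Perturbed identity matrices have high rank: Proof and applications,'' \emph{Combin. Probab. Comput.}, vol. 18, pp. 3--15, 2009.

\bibitem{russo} D.~Russo and B.~Van Roy, ``Eluder dimension and the sample complexity of optimistic exploration,'' in \emph{Advances in Neural Information Processing Systems 26}, 2013.

\bibitem{zhaoyu} P.~Zhao and B.~Yu, ``On model selection consistency of Lasso,'' \emph{J. Mach. Learn. Res.}, vol. 7, pp. 2541--2563, 2006.

\bibitem{pisier} G.~Pisier, ``Remarques sur un r\'esultat non publi\'e de B.~Maurey,'' \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

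\bibitem{luwang} H.~Lu and J.~Wang, ``A new bound on approximate support recovery,'' arXiv:2012.06205, 2020.

\bibitem{crt} E.~J. Cand\`es, J.~Romberg, and T.~Tao, ``Stable signal recovery from incomplete and inaccurate measurements,'' \emph{Comm. Pure Appl. Math.}, vol. 59, no. 8, pp. 1207--1223, 2006.

\end{thebibliography}
\end{document}
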